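\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[A short proof of scattering for the Dirac-Klein-Gordon system]{A short proof of global well-posedness and scattering for the massive Dirac-Klein-Gordon system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru and Borges that the two-dimensional Dirac-Klein-Gordon system with masses $2M>m>0$ is globally well-posed and scatters for small data in $H^{\frac12+\epsilon}\times H^{1+\epsilon}\times H^{\epsilon}$. Geometric series turn the normal form of the system into a sum of products of free waves. After that, the only dispersive input is the standard Strichartz inequality.
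\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The Dirac-Klein-Gordon (DKG) system describes a spinor field and a scalar field that interact through a Yukawa coupling, as in the meson theory of nuclear forces \cite{BjDr}. In two space dimensions it reads
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&(-i\gamma^\mu\partial_\mu+M)\psi=\phi\psi,\\
&(\Box+m^2)\phi=\psi^\dag\gamma^0\psi,
\end{aligned}
\right.
\end{equation}
with $\psi:\R^{1+2}\to\C^d$, $\phi:\R^{1+2}\to\R$, $\Box=\partial_t^2-\Delta$ and $\psi^\dag=\overline\psi^{\,t}$. The $d\times d$ matrices $\gamma^0,\gamma^1,\gamma^2$ are unitary and anticommute, with $(\gamma^0)^2=I$ and $(\gamma^1)^2=(\gamma^2)^2=-I$. The usual choice is $d=2$, $\gamma^0=\sigma^3$, $\gamma^j=\sigma^3\sigma^j$ in terms of the Pauli matrices. Nothing below depends on this choice, so $d=4$ is covered as well. We prescribe
\begin{equation}\label{data}
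(\psi,\phi,\partial_t\phi)|_{t=0}=U_0:=(\psi_0,\phi_0,\phi_1).
\end{equation}

Let us recall what is known in two dimensions. The local theory at low regularity is due to Bournaveas \cite{Bo} and to D'Ancona, Foschi and Selberg \cite{DFS2}, who used the null structure from their three-dimensional work \cite{DFS}. In the charge class $L^2\times H^{\frac12}\times H^{-\frac12}$, Gr\"unrock and Pecher \cite{GrPe} obtained global solutions of any size, and Selberg and Tesfahun \cite{SeTe} proved unconditional uniqueness. These results do not give scattering.

For small and regular data that decay in space, scattering was proved by Ikeda, Shimomura and Sunagawa \cite{ISS} for positive masses with $m\neq 2M$, and Ikeda \cite{Ik} constructed wave operators. Both papers use normal forms. For the case $M=0$ see \cite{DoWy,DLMY}. Without spatial decay, Schottdorf \cite{Sc} used $U^2$ and $V^2$ spaces to prove scattering for non-resonant quadratic Klein-Gordon systems with no derivatives in the nonlinearity, improving a result of Georgiev and Stefanov that is discussed there. Bejenaru and Herr \cite{BH} treated the three-dimensional DKG system under the non-resonance condition $2M>m>0$.

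The subject of this paper is the two-dimensional counterpart of \cite{BH}, which is due to Bejenaru and Borges \cite[Theorem 1.1]{BB}.

\begin{thm}\label{thm:main}
Let $\epsilon>0$ and $2M>m>0$, and set
\[
\cH=H^{\frac12+\epsilon}(\R^2;\C^d)\times H^{1+\epsilon}(\R^2;\R)\times H^{\epsilon}(\R^2;\R).
\]
There is $\delta>0$ such that for $\|U_0\|_{\cH}\le\delta$ the problem \eqref{DKG}-\eqref{data} has exactly one solution $U=(\psi,\phi,\partial_t\phi)\in C(\R;\cH)$. Any two such solutions satisfy
\begin{equation}\label{lip}
\sup_{t\in\R}\|U(t)-\tilde U(t)\|_{\cH}\ls\|U_0-\tilde U_0\|_{\cH}.
\end{equation}
Moreover, there are solutions $U^\pm\in C(\R;\cH)$ of the free system such that $\|U(t)-U^\pm(t)\|_{\cH}\to0$ as $t\to\pm\infty$.
\end{thm}

The proof in \cite{BB} is the only earlier one that we know of; see also the recent review of the literature in \cite{Bor}. It combines angularly localized Strichartz norms, $X^{s,b}$ spaces, $U^2$--$V^2$ duality and new modulation spaces built on $L^{4/3}_tL^4_x$. Its core consists of two families of trilinear estimates, proved by cases according to signs, frequencies and modulations. Our proof needs none of these spaces, no angular or modulation decomposition, and no separate treatment of the signs. The result is not new; our contribution is the proof.

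We use the normal form method of Shatah \cite{Sh}; see \cite{OTT} for its use in two dimensions. This route is mentioned as an alternative in \cite{BB}, which records that Bejenaru, Herr and Tesfahun had explored it. The obstacle is that the normal form is a bilinear operator whose symbol concentrates on nearly parallel frequencies, and one needs its space-time bounds with almost no derivatives to spare.

Our main observation is that these bounds are easy when the operator acts on \emph{free} waves. Each denominator in the normal form is a multiple of $\Gamma+c$, where $\Gamma\geq1$ is the relative Lorentz factor of the two waves, and the condition $2M>m>0$ says exactly that $|c|<1$. When the two velocities are represented by points $z,z'$ of the Poincar\'e disc, the classical formula for the hyperbolic distance gives
\[
\frac{2}{\Gamma+1}=\frac{(1-|z|^2)(1-|z'|^2)}{|1-z\overline{z'}|^2}.
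\]
Expanding the Szeg\H{o} kernel $(1-z\overline{z'})^{-1}$ in a geometric series now separates the variables. Thus the normal form of two free waves is an absolutely convergent sum of ordinary products of free waves. The errors are sums of products of at least three free waves, which lie in $L^1_tL^2_x$ by H\"older's inequality and the Strichartz inequality. One cubic term loses an arbitrarily small amount of regularity, and we remove it by an explicit correction in the spirit of Foldy and Wouthuysen \cite{FW}. Separating the variables in a bilinear symbol is an old device, and the norm that we use for it is the classical Schur multiplier norm \cite[Chapter 5]{Pi}. We have not seen the Szeg\H{o} expansion applied to Klein-Gordon normal forms before.

The paper is organized as follows. Section \ref{sect:red} contains the algebra of the system and the bound for the normal form symbols. Section \ref{sect:fs} deals with products of free waves. In Section \ref{sect:nl} we construct the normal form and prove Theorem \ref{thm:main} by a contraction in $L^1(\R;\cH)$.

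\section{Notation and reductions}\label{sect:red}

\subsection{Notation}

We fix $s=\frac12+\epsilon$ and $\kappa=\min(\epsilon,\frac14)$. Implicit constants may depend on $m,M,d$ and on the fixed parameters in each statement, but never on frequencies. The letters $K,L,N$ denote numbers in $\{1,2,4,\dots\}$. Since $1-s\le\frac12-\kappa$ and $\frac12-\kappa>0$,
\begin{equation}\label{sum}
\sum_{L\le K}L^{1-s}\ls K^{\frac12-\kappa}.
\end{equation}
Let $\la\xi\ra_\nu=(\nu^2+|\xi|^2)^{\frac12}$ and $A_N=\{\xi\in\R^2:N\le\la\xi\ra_1<2N\}$. For a free spinor $\chi$ or a free scalar field $\varphi$, we write $\chi_N,\varphi_N$ for the sharp Fourier projections to $A_N$.

A \emph{wave} of frequency $N$ and mass $\nu\in\{m,M\}$ is a function
\[
u(t,x)=\int_{A_N}\be\, f(\xi)\,d\xi,\qquad \be=e^{i(x\cdot\xi-t\lambda)},\qquad \lambda=\pm\la\xi\ra_\nu,
\]
with a fixed sign and an \emph{amplitude} $f\in L^2(A_N)$. We put $\|u\|=\|f\|_{L^2}$ and call $v=\xi/\lambda$ the velocity. Note that $\overline u$ is a wave with the same frequency and norm. Primed letters $N',\nu',\xi',\lambda',v',\be'$ refer to a second wave.

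We will use the Sobolev product law in $\R^2$, see e.g.\ \cite[Chapter 2]{BCD}. It states that $\|fg\|_{H^\sigma}\ls\|f\|_{H^{\sigma_1}}\|g\|_{H^{\sigma_2}}$ if
\begin{equation}\label{exponents}
0<\sigma\le\min(\sigma_1,\sigma_2),\qquad \sigma<\sigma_1+\sigma_2-1.
\end{equation}

\subsection{The first order system and its null structure}

The matrices $\beta=\gamma^0$ and $\alpha^j=\gamma^0\gamma^j$ are Hermitian, anticommute, and have square $I$. Let
\[
\Lambda=-i\alpha\cdot\nabla+M\beta,\qquad \cD=-i\partial_t+\Lambda .
\]
The symbol $\Lambda(\xi)=\alpha\cdot\xi+M\beta$ is Hermitian and satisfies
\begin{equation}\label{cliff}
\Lambda(\xi)^2=\la\xi\ra_M^2 I,\qquad \Lambda(\xi)\beta+\beta\Lambda(\xi)=2MI.
\end{equation}
The Dirac equation in \eqref{DKG} is equivalent to $\cD\psi=\phi\beta\psi$. Let $S(t)$ be the flow of the free system on the real Hilbert space $\cH=H^s\times H^{s+\frac12}\times H^{s-\frac12}$. We measure the second component by $\|(m^2-\Delta)^{\frac12}\phi\|_{H^{s-1/2}}$, so that $S(t)$ is an isometry. By the product law, the nonlinearity
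\[
Q(U)=(i\phi\beta\psi,\,0,\,\psi^\dag\beta\psi)
\]
is a bounded quadratic map on $\cH$. By Duhamel's formula, $U\in C(\R;\cH)$ solves \eqref{DKG} in the sense of distributions if and only if
\begin{equation}\label{ode}
\frac{d}{dt}\big[S(-t)U(t)\big]=S(-t)Q(U(t))\quad\text{in }\cH.
\end{equation}

Consider a free solution $S(t)W=(\chi,\varphi,\partial_t\varphi)$ with $\|W\|_\cH\le1$. Then $\chi_N$ is the sum of two $\C^d$-valued waves of mass $M$, one of each sign, and $\varphi_N$ is the sum of two waves of mass $m$. Their respective amplitudes $f$ and $g$ satisfy
\begin{equation}\label{amp}
\Lambda(\xi)f(\xi)=\lambda f(\xi),\qquad \|f\|_{L^2}\ls N^{-s},\qquad\|g\|_{L^2}\ls N^{-s-\frac12}.
\end{equation}

We write the null structure of \cite{DFS,BH} as two identities. They involve the matrices
\[
\nn_\ell=\alpha\cdot(v-v')\beta+\Big(\frac{\ell M}{\lambda}+\frac{M}{\lambda'}\Big)I,\qquad \ell=1,2.
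\]

\begin{lem}\label{lem:null}
Let $f'\in\C^d$ satisfy $\Lambda(\xi')f'=\lambda'f'$.

{\rm i)} If $\Lambda(\xi)f=\lambda f$, then $2f^\dag\beta f'=f^\dag\nn_1f'$.

{\rm ii)} For any $\xi$ and $\lambda\ne0$ we have $(\Lambda(\xi+\xi')+\lambda+\lambda')\beta f'=\lambda\nn_2f'$.
\end{lem}

\begin{proof}
We have $f'=(\alpha\cdot v'+M\beta/\lambda')f'$, and therefore
\begin{equation}\label{betaf}
\beta f'=(-\alpha\cdot v'\beta+M/\lambda')f'.
\end{equation}
In case i) we also have $f^\dag\beta=f^\dag(\alpha\cdot v\beta+M/\lambda)$, and we add the two resulting expressions for $f^\dag\beta f'$. For ii), \eqref{cliff} gives $(\Lambda(\xi')+\lambda')\beta f'=2Mf'$. So the left hand side equals $\lambda(\alpha\cdot v\beta f'+\beta f')+2Mf'$, and we apply \eqref{betaf} to the middle term.
\end{proof}

\subsection{Resonance analysis}

Fix the masses, signs and frequencies of two waves. Let $\theta$ be the sign of $\lambda\lambda'$, and define their relative Lorentz factor $\Gamma$ by
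\[
\lambda\lambda'-\xi\cdot\xi'=\theta\nu\nu'\,\Gamma .
\]
Expanding the squares, we find
\begin{align}
m^2+|\xi'-\xi|^2-(\lambda'-\lambda)^2&=2\theta M^2(\Gamma+\theta c_1)&&\text{if }\nu=\nu'=M,\label{res1}\\
M^2+|\xi+\xi'|^2-(\lambda+\lambda')^2&=-2\theta mM(\Gamma+\theta c_2)&&\text{if }\nu=m,\ \nu'=M,\label{res2}
\end{align}
where $c_1=\frac{m^2}{2M^2}-1$ and $c_2=\frac{m}{2M}$. Since $2M>m>0$, both constants lie in $(-1,1)$.

Let $\cT\subset L^2(A_N\times A_{N'})$ be the Banach space of trace class kernels. It consists of the sums $\sum_jf_j(\xi)f'_j(\xi')$ with $\sum_j\|f_j\|_{L^2}\|f'_j\|_{L^2}<\infty$, and the norm is the infimum of this quantity over all representations. For a symbol $a(\xi,\xi')$, let $\|a\|_*$ be the operator norm of pointwise multiplication by $a$ on $\cT$. This norm is submultiplicative, countably subadditive for pointwise convergent series, and invariant under complex conjugation. Moreover,
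\begin{equation}\label{schur}
\Big\|\sum_nb_n(\xi)b'_n(\xi')\Big\|_*\le\sup_{A_N}\Big(\sum_n|b_n|^2\Big)^{\frac12}\,\sup_{A_{N'}}\Big(\sum_n|b'_n|^2\Big)^{\frac12},
\end{equation}
as one sees by applying the Cauchy-Schwarz inequality to $\sum_n\|b_nf\|_{L^2}\|b'_nf'\|_{L^2}$. Here and below, norms of vectors and matrices are taken entry by entry.

The following lemma is the key step of the paper.

\begin{lem}\label{lem:key}
Let $-1<c<1$ and $\ell\in\{1,2\}$. For all choices of signs and of $\nu,\nu'\in\{m,M\}$,
\[
\Big\|\frac{\nn_\ell}{\Gamma+c}\Big\|_*\ls\frac1{\max(N,N')}.
\]
\end{lem}

\begin{proof}
Regard $v$ as a complex number and set
\[
h=\frac{\nu}{|\lambda|}=\sqrt{1-|v|^2},\qquad z=\frac{v}{1+h},\qquad \omega=1-|z|^2=\frac{2h}{1+h}.
\]
On $A_N$ both $h$ and $\omega$ are comparable to $N^{-1}$. Define $h',z',\omega'$ in the same way, and let $\rho=1-z\overline{z'}$. Since $1-\re(v\overline{v'})=hh'\Gamma$,
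\begin{equation}\label{disc}
|\rho|^2=\frac{(1+h)(1+h')-2\re(v\overline{v'})+(1-h)(1-h')}{(1+h)(1+h')}=\frac{\omega\omega'(\Gamma+1)}{2}.
\end{equation}
It suffices to estimate $a/(\Gamma+c)$ for $a\in\{1/\lambda,\,1/\lambda',\,v-v'\}$, because $\Gamma$ is real and we may take real and imaginary parts. By \eqref{disc},
\begin{equation}\label{three}
\frac{a}{\Gamma+c}=\frac{\Gamma+1}{\Gamma+c}\cdot\frac{\omega\omega'}{2\overline\rho}\cdot\frac{a}{\rho}.
\end{equation}

\emph{The first factor.} Consider the normalized Szeg\H{o} kernel
\[
k=\frac{\sqrt{\omega\omega'}}{\rho}=\sum_{n\ge0}\big(\sqrt\omega\,z^n\big)\big(\sqrt{\omega'}\,\overline{z'}^{\,n}\big).
\]
As $\sum_n\omega|z|^{2n}=1$, we have $|k|\le1$ and, by \eqref{schur}, $\|k\|_*\le1$. By \eqref{disc}, $k\overline k=2/(\Gamma+1)$. In particular $\Gamma\geq 1$, so that $\Gamma+c>0$. Since $0<\frac{1-c}2<1$,
\[
\Big\|\frac{\Gamma+1}{\Gamma+c}\Big\|_*=\Big\|\sum_{n\ge0}\Big(\frac{1-c}{2}\,k\overline k\Big)^n\Big\|_*\le\frac{2}{1+c}.
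\]

\emph{The second factor.} We have $1-|z|\gtrsim 1/N$ and $1-|z'|\gtrsim 1/N'$. Hence
\begin{equation}\label{rho}
\|\rho^{-1}\|_*\le\sum_{n\ge0}\Big(\sup_{A_N}|z|\,\sup_{A_{N'}}|z'|\Big)^n\ls\min(N,N').
\end{equation}
So the second factor has norm $\ls\min(N,N')/(NN')=1/\max(N,N')$.

\emph{The third factor.} We claim that $\|a/\rho\|_*\ls1$. For $a=1/\lambda$ and $a=1/\lambda'$ this follows from \eqref{rho}. For $a=v-v'$ we use $v=z+hz$ and $z-z'=z\omega'-z'\rho$ to write
\[
\frac{v-v'}{\rho}=-z'+\frac{z\omega'+hz-h'z'}{\rho}.
\]
The last numerator has norm $\ls1/\min(N,N')$, so \eqref{rho} applies again. Multiplying the three bounds in \eqref{three} proves the lemma.
\end{proof}

\section{Function spaces and linear estimates}\label{sect:fs}

\subsection{Products of waves}

We recall the Strichartz inequality for the Klein-Gordon equation in $\R^2$. It is stated for unit mass in \cite[Lemma 2.2]{KSV}, and other masses follow by scaling.

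\begin{pro}\label{pro:str}
Let $2<p\le\infty$ and $\frac1p+\frac1q=\frac12$. Every wave $u$ of frequency $N$ satisfies
\[
\|u\|_{L^p_tL^q_x(\R\times\R^2)}\ls N^{\frac2p}\|u\|.
\]
\end{pro}

We also have $\|u\|_{L^\infty_{t,x}}\ls N\|u\|$ by the Cauchy-Schwarz inequality. Consider a product $u_1\cdots u_n$ of waves, ordered so that their frequencies satisfy $N_1\ge\dots\ge N_n$. We call $N_1$ its \emph{top frequency} and
\[
N_2\cdots N_n\,\|u_1\|\cdots\|u_n\|
\]
its \emph{size}. The size controls the $L^\infty_tL^2_x$ norm of the product, and the spatial Fourier support lies in $|\xi|\le 2nN_1$. Only $n\le6$ will occur.

Let $\|F\|_{n,K}$ be the infimum of the total size over all representations of $F$ as a countable sum of products of $n$ waves with top frequency $K$. Multiplying or differentiating such sums term by term, we get
\begin{equation}\label{block}
\|FG\|_{n+n',\max(K,K')}\le\min(K,K')\|F\|_{n,K}\|G\|_{n',K'},\qquad \|\nabla_{t,x}F\|_{n,K}\ls K\|F\|_{n,K}.
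\end{equation}
If $f\in L^2(A_N)$ and $f'\in L^2(A_{N'})$, then expanding the kernel $aff'$ as an element of $\cT$ gives
\begin{equation}\label{bilin}
\Big\|\iint\be\,\be'\,a(\xi,\xi')f(\xi)f'(\xi')\,d\xi d\xi'\Big\|_{2,\max(N,N')}\le\min(N,N')\,\|a\|_*\|f\|_{L^2}\|f'\|_{L^2}.
\end{equation}
The same holds with $\overline\be$ in place of $\be$.

For $\sigma>0$, let $X^\sigma_n$ be the space of sums $F=\sum_KF^{(K)}$ with $\sup_KK^\sigma\|F^{(K)}\|_{n,K}<\infty$. The norm is the infimum of this supremum over all such decompositions. The \emph{block} $F^{(K)}$ need not be a Fourier projection of $F$, since $K$ refers to the factors. All inclusions in the next lemma come with the corresponding norm bounds.

\begin{lem}\label{lem:X}
{\rm i)} If \eqref{exponents} holds, then $X^{\sigma_1}_n\cdot X^{\sigma_2}_{n'}\subset X^\sigma_{n+n'}$. If $\sigma>1$, then $\partial_tX^\sigma_n\subset X^{\sigma-1}_n$.

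{\rm ii)} If $0\le\sigma'<\sigma$ and $n\geq2$, then $X^\sigma_n\subset C_0(\R;H^{\sigma'})$, the space of continuous functions that tend to $0$ as $|t|\to\infty$.

{\rm iii)} If $0\le\sigma'<\sigma$ and $n\ge3$, then $X^\sigma_n\subset L^1(\R;H^{\sigma'})$.
\end{lem}

\begin{proof}
i) Let $F$ and $G$ have norm at most $1$. As the block of $FG$ at $K$ we take the sum of $F^{(K_1)}G^{(K_2)}$ over $\max(K_1,K_2)=K$. By \eqref{block} and \eqref{exponents}, its norm is
\[
\ls\sum_{L\le K}\big(K^{-\sigma_1}L^{1-\sigma_2}+K^{-\sigma_2}L^{1-\sigma_1}\big)\le2K^{-\sigma}\sum_LL^{\sigma+1-\sigma_1-\sigma_2}\ls K^{-\sigma}.
\]
The claim about $\partial_t$ follows from \eqref{block}.

ii) A product with top frequency $K$ is continuous in $t$ with values in $H^{\sigma'}$, and its $L^\infty_tH^{\sigma'}$ norm is $\ls K^{\sigma'}$ times its size. Since $\sum_KK^{\sigma'-\sigma}<\infty$, the series of products that represents $F\in X^\sigma_n$ converges absolutely in $L^\infty_tH^{\sigma'}$. It remains to see that each product tends to $0$. The function $t\mapsto\|u_2(t)\|_{L^\infty}$ is Lipschitz, as $\partial_tu_2$ is a wave. It belongs to $L^4(\R)$ by Bernstein's inequality and Proposition \ref{pro:str} with $p=q=4$. Hence it tends to $0$, and so does the product in $L^2$. By the bound on the Fourier support, the same is true in $H^{\sigma'}$.

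iii) Choose $\eta>0$ with $4\eta<\min(1,\sigma-\sigma')$. We apply Proposition \ref{pro:str} to $u_1$ with $(\frac1p,\frac1q)=(2\eta,\frac12-2\eta)$, and to $u_2$ and $u_3$ with $(\frac1p,\frac1q)=(\frac12-\eta,\eta)$. Any further factors are placed in $L^\infty_{t,x}$. By H\"older's inequality,
\[
\|u_1\cdots u_n\|_{L^1_tL^2_x}\ls N_1^{4\eta}N_2\cdots N_n\,\|u_1\|\cdots\|u_n\|.
\]
Thus $\|F^{(K)}\|_{L^1_tH^{\sigma'}}\ls K^{\sigma'+4\eta}\|F^{(K)}\|_{n,K}$, and we can sum over $K$.
\end{proof}

\subsection{The linear theory}

An $L^1_t$ bound for free solutions extends to solutions with integrable forcing, by the usual superposition argument.

\begin{lem}\label{lem:lin}
Let $T:\cH^n\to\cH$ be a bounded real multilinear map such that
\[
\int_\R\|T(S(t)Y_1,\dots,S(t)Y_n)\|_\cH\,dt\le C\prod_{i=1}^n\|Y_i\|_\cH\qquad\text{for all }Y_i\in\cH.
\]
If $W_i(t)=S(t)\big(Y_i+\int_0^tG_i(\tau)d\tau\big)$ with $G_i\in L^1(\R;\cH)$, then
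\[
\int_\R\|T(W_1(t),\dots,W_n(t))\|_\cH\,dt\le C\prod_{i=1}^n\big(\|Y_i\|_\cH+\|G_i\|_{L^1\cH}\big).
\]
\end{lem}

\begin{proof}
Expand into $2^n$ terms by multilinearity. In each term, move the integrals in $\tau_1,\dots,\tau_n$ that are present outside the norm, and extend them to $\R$. Then integrate in $t$ first, using the hypothesis with $Y_i$ or $G_i(\tau_i)$ in the $i$th slot.
\end{proof}

\section{Nonlinear estimates and the proof of the main result}\label{sect:nl}

The next proposition provides a polynomial change of variables $P$ which maps free solutions to solutions of \eqref{ode}, up to an integrable error.

\begin{pro}\label{pro:main}
There are bounded real multilinear maps $B_n:\cH^n\to\cH$, $n=2,3$, and $E_n:\cH^n\to\cH$, $3\le n\le6$, such that the following holds with
\[
P(W)=W+B_2(W,W)+B_3(W,W,W),\qquad E(W)=\sum_{n=3}^6E_n(W,\dots,W).
\]

{\rm i)} For every $W\in\cH$,
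\[
\frac{d}{dt}\big[S(-t)P(S(t)W)\big]=S(-t)\big[Q(P(S(t)W))-E(S(t)W)\big].
\]

{\rm ii)} Each $E_n$ satisfies the hypothesis of Lemma \ref{lem:lin}.

{\rm iii)} For every $W\in\cH$, $\|P(S(t)W)-S(t)W\|_\cH\to0$ as $|t|\to\infty$.
\end{pro}

We prove this in the next two subsections. Let $S(t)W=(\chi,\varphi,\partial_t\varphi)$. We will add to $\chi$ and $\varphi$ corrections that are real multilinear expressions in these free solutions. In the estimates we assume, by homogeneity, that $\|W\|_\cH\le1$. We use only \eqref{amp} for each factor, so the bounds remain true when the factors come from different data of norm at most $1$.

\subsection{The quadratic corrections}

We look for $\Phi$ and $\Psi$ with
\begin{equation}\label{quad}
(\Box+m^2)\Phi=\chi^\dag\beta\chi,\qquad \cD\Psi=\varphi\beta\chi.
\end{equation}
Let $f$, $g$ and $f'$ denote the amplitudes of the waves in $\chi_N$, $\varphi_N$ and $\chi_{N'}$. Define
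\begin{align*}
\Phi_{N,N'}&=\re\sum_{\pm,\pm}\iint\overline\be\,\be'\,\frac{f(\xi)^\dag\,\nn_1f'(\xi')}{4\theta M^2(\Gamma+\theta c_1)}\,d\xi d\xi'&&(\nu=\nu'=M),\\
\Psi_{N,N'}&=-\sum_{\pm,\pm}\iint\be\,\be'\,\frac{\lambda g(\xi)\,\nn_2f'(\xi')}{2\theta mM(\Gamma+\theta c_2)}\,d\xi d\xi'&&(\nu=m,\ \nu'=M),
\end{align*}
where the sums run over the signs of the two waves. The operator $\Box+m^2$ multiplies $\overline\be\be'$ by \eqref{res1}. Hence Lemma \ref{lem:null} i) gives
\[
(\Box+m^2)\Phi_{N,N'}=\re(\chi_N^\dag\beta\chi_{N'}).
\]
The operator $\cD$ acts on the second integrand as the matrix $\Lambda(\xi+\xi')-\lambda-\lambda'$. By \eqref{cliff}, the product of this matrix with $\Lambda(\xi+\xi')+\lambda+\lambda'$ is the scalar \eqref{res2}. Hence Lemma \ref{lem:null} ii) gives
\[
\cD\Psi_{N,N'}=\varphi_N\beta\chi_{N'}.
\]

Let $K=\max(N,N')$ and $L=\min(N,N')$. By \eqref{bilin}, Lemma \ref{lem:key} and \eqref{amp},
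\begin{align*}
\|\Phi_{N,N'}\|_{2,K}&\ls LK^{-1}N^{-s}(N')^{-s}=K^{-s-1}L^{1-s},\\
\|\Psi_{N,N'}\|_{2,K}&\ls LK^{-1}N^{\frac12-s}(N')^{-s}\le K^{-s-\frac12}L^{1-s}.
\end{align*}
Let $\Phi^{(K)}$ and $\Psi^{(K)}$ be the sums of these pieces over $\max(N,N')=K$. By \eqref{sum},
\begin{equation}\label{blocks}
\|\Phi^{(K)}\|_{2,K}\ls K^{-s-\frac12-\kappa},\qquad\|\Psi^{(K)}\|_{2,K}\ls K^{-s-\kappa}.
\end{equation}
Summing over $K$, we obtain distributional solutions of \eqref{quad}, with $\Phi$ real and
\begin{equation}\label{quadest}
\|\Phi\|_{X_2^{s+\frac12+\kappa}}+\|\Psi\|_{X_2^{s+\kappa}}\ls1.
\end{equation}

\subsection{The cubic correction and the error}

The gain of $\kappa$ derivatives in \eqref{quadest} pays for the small loss in Lemma \ref{lem:X} iii) in all error terms but one. The exception is $\Phi\beta\chi$, when $\chi$ carries the top frequency. We remove this interaction by hand.

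Let $V$ be a scalar function and let $\cD\zeta=0$. By \eqref{cliff}, $\cD(\beta\zeta)=(\Lambda\beta-\beta\Lambda)\zeta=2M\zeta-2\beta\Lambda\zeta$, and so
\[
\cD(V\beta\zeta)=-2V\beta\Lambda\zeta+2J(V)\zeta,\qquad J(V):=MV-\tfrac i2(\partial_tV+\alpha\cdot\nabla V)\beta.
\]
We apply this with $V=\Phi^{(K)}$ and $\zeta=\Lambda^{-1}\chi_N$ for $K<N$, and sum. The result is
\begin{equation}\label{cubic}
\Phi\beta\chi=\cD\Theta+R,
\end{equation}
where, with sums over both indices,
\[
\Theta=-\frac12\sum_{K<N}\Phi^{(K)}\beta\Lambda^{-1}\chi_N,\qquad R=\sum_{K<N}J(\Phi^{(K)})\Lambda^{-1}\chi_N+\sum_{N\le K}\Phi^{(K)}\beta\chi_N .
\]
By \eqref{amp}, $\Lambda^{-1}\chi_N$ is a sum of two waves of norm $\ls N^{-s-1}$. So by \eqref{block} and \eqref{blocks}, the terms with $K<N$ in $\Theta$ and $R$ satisfy
\[
\|\cdot\|_{3,N}\ls K\cdot K^{\frac12-s}\cdot N^{-s-1}\le N^{-s-\frac12}K^{1-s}.
\]
In the same way, the terms with $N\le K$ satisfy $\|\cdot\|_{3,K}\ls K^{-s-\frac12}N^{1-s}$. We sum over the smaller index with \eqref{sum}. This shows that the series converge and that
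\begin{equation}\label{cubest}
\|\Theta\|_{X_3^{s+\kappa}}+\|R\|_{X_3^{s+\kappa}}\ls1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:main}]
Set $\psi^a=\chi+\Psi+\Theta$ and $\phi^a=\varphi+\Phi$. By \eqref{quad} and \eqref{cubic},
\begin{equation}\label{approx}
\cD\psi^a=\phi^a\beta\psi^a-F_1,\qquad(\Box+m^2)\phi^a=(\psi^a)^\dag\beta\psi^a-F_2,
\end{equation}
where
\[
F_1=R+(\varphi+\Phi)\beta(\Psi+\Theta),\qquad F_2=\re\big[(2\chi+\Psi+\Theta)^\dag\beta(\Psi+\Theta)\big].
\]
By \eqref{amp} we have $\chi\in X_1^s$ and $\varphi\in X_1^{s+\frac12}$. We now use \eqref{quadest}, \eqref{cubest} and Lemma \ref{lem:X} i), with
\[
(\sigma_1,\sigma_2,\sigma)=(s+\tfrac12,\,s+\kappa,\,s+\kappa)\ \text{ for }F_1,\qquad(s,\,s+\kappa,\,s-\tfrac12+\kappa)\ \text{ for }F_2.
\]
Both triples satisfy \eqref{exponents} because $s>\frac12$. It follows that $F_1$ and $F_2$ are finite sums of terms of degree $n\in\{3,\dots,6\}$ in $W$, bounded in $X_n^{s+\kappa}$ and $X_n^{s-\frac12+\kappa}$ respectively. By Lemma \ref{lem:X}, each homogeneous part of $(iF_1,0,F_2)$ is bounded in $C_0(\R;\cH)\cap L^1(\R;\cH)$. By the same lemma, $(\Psi,\Phi,\partial_t\Phi)$ and $(\Theta,0,0)$ are bounded in $C_0(\R;\cH)$.

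Define $B_2$, $B_3$ and $E_n$ as the values at $t=0$ of the multilinear expressions $(\Psi,\Phi,\partial_t\Phi)$, $(\Theta,0,0)$ and the part of degree $n$ of $(iF_1,0,F_2)$. These maps are bounded. Applying $S(t_0)$ to all the data multiplies each amplitude by $e^{-it_0\lambda}$. By the explicit formulas above, this translates each expression in time by $t_0$. Therefore $B_n$ and $E_n$, evaluated on free solutions at time $t$, give back the same expressions at time $t$. This proves ii) and iii). It also gives
\[
P(S(t)W)=(\psi^a,\phi^a,\partial_t\phi^a)(t),\qquad E(S(t)W)=(iF_1,0,F_2)(t),
\]
so i) is Duhamel's formula for \eqref{approx}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $Q$ is Lipschitz on bounded subsets of $\cH$, uniqueness in $C(\R;\cH)$ follows from \eqref{ode} and Gronwall's inequality.

We turn to existence. Let $r>0$ be small. On the ball $\|W\|_\cH\le2r$ the derivative of $P$ satisfies $\|P'(W)-I\|\le\frac12$. So $P'(W)^{-1}$ exists, has norm at most $2$, and is Lipschitz in $W$ with a constant independent of $r$. Let $\delta=r/2$ and $\|U_0\|_\cH\le\delta$. The map $Y\mapsto U_0+Y-P(Y)$ is a contraction of the ball $\|Y\|_\cH\le r$. Its fixed point $Y_0$ satisfies $P(Y_0)=U_0$ and is a Lipschitz function of $U_0$.

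For $G\in L^1(\R;\cH)$ with $\|G\|_{L^1\cH}\le r$, put
\[
Y(t)=Y_0+\int_0^tG(\tau)\,d\tau,\qquad W(t)=S(t)Y(t),
\]
and
\[
\mathcal N(Y_0,G)(t)=S(-t)P'(W(t))^{-1}E(W(t)).
\]
Note that $\|W(t)\|_\cH\le2r$. Proposition \ref{pro:main} ii), Lemma \ref{lem:lin} and multilinearity give
\begin{align*}
\|\mathcal N(Y_0,G)\|_{L^1\cH}&\ls r^3,\\
\|\mathcal N(Y_0,G)-\mathcal N(\tilde Y_0,\tilde G)\|_{L^1\cH}&\ls r^2\big(\|Y_0-\tilde Y_0\|_\cH+\|G-\tilde G\|_{L^1\cH}\big).
\end{align*}
For small $r$ the contraction principle yields $G=\mathcal N(Y_0,G)$, and $G$ is a Lipschitz function of $Y_0$. This equation shows that $G$ is continuous in $t$, so $Y\in C^1(\R;\cH)$.

Set $U(t)=P(W(t))$. Then $U\in C(\R;\cH)$ and $U(0)=U_0$. The bound \eqref{lip} holds because $P$ is Lipschitz on the ball of radius $2r$. To check \eqref{ode}, write $S(-t)U(t)=\Pi(t,Y(t))$ with $\Pi(t,Y)=S(-t)P(S(t)Y)$. The derivative $\partial_t\Pi$ is given by Proposition \ref{pro:main} i), and
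\[
\partial_Y\Pi(t,Y)Z=S(-t)P'(S(t)Y)S(t)Z
\]
is jointly continuous in $(t,Y,Z)$. So the chain rule applies, and
\[
\frac{d}{dt}\big[S(-t)U(t)\big]=S(-t)\big[Q(U)-E(W)+P'(W)S(t)G\big]=S(-t)Q(U).
\]
Thus $U$ solves \eqref{DKG}-\eqref{data}.

It remains to prove scattering. Since $G$ is integrable, $Y(t)$ has limits $Y_\pm$ as $t\to\pm\infty$. By Proposition \ref{pro:main} iii),
\[
\|U(t)-S(t)Y_\pm\|_\cH\ls\|Y(t)-Y_\pm\|_\cH+\|P(S(t)Y_\pm)-S(t)Y_\pm\|_\cH\longrightarrow0
\]
as $t\to\pm\infty$. The theorem follows with $U^\pm(t)=S(t)Y_\pm$. \qed

\end{document}
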